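\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newenvironment{assumption}[1]{\begin{quote}\textbf{(#1)}\ }{\end{quote}}

\newcommand{\Ham}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bn}{\beta_{\mathrm{nuc}}}
\newcommand{\Nb}{N_{\mathrm b}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Locality in Correlated Tight Binding Models]{Locality of Interatomic Forces in\\ Correlated Tight Binding Models}
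\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interatomic potentials are fitted on the premise that quantum mechanical forces are determined by nearby atoms. For interacting electrons, proofs of this premise have relied on a stability condition, a spectral gap or decay of correlations. We show that none of these is needed when the nuclei are thermally distributed and colder than the electrons. We consider tight binding models with short-range electron--electron interactions of any strength, without a mean-field approximation, in any dimension and at any positive Fermi-temperature. For typical configurations, no modification outside a region of diameter $r$ changes the forces inside it by more than a negative power of $r$ in mean square. Consequently, an explicit finite-range potential reproduces both energies and forces, uniformly in the system size.
\end{abstract}

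\maketitle

\section{Introduction}

Large-scale atomistic simulation replaces the potential energy surface $E(y)$ of an electronic structure model by an interatomic potential (IP),
\begin{equation}\label{eq:intro}
    E^r(y)=\sum_\ell E^r_\ell(y),\qquad E_\ell^r \text{ depending only on the atoms within distance $r$ of $y_\ell$}.
\end{equation}
Machine-learned IPs \cite{BP,BPKC} are commonly trained and tested on thermally sampled configurations, and judged by their mean square force error. Such a fit can only succeed if the forces are insensitive to distant changes in the material. This is a form of the nearsightedness principle of Prodan and Kohn \cite{PK}. It is tested numerically by freezing a region and perturbing its surroundings \cite{DC}.

For linear tight binding models, exponential locality is known at positive Fermi-temperature \cite{CO} and for insulators \cite{OTC}. Thomas \cite{Th} extended these results to self-consistent models, in which the electrons interact through a mean field. He assumes that the linearised self-consistency equation is boundedly invertible. There are related results for mean-field models with Coulomb interaction \cite{NO,Le,TBCO}. Beyond mean-field theory, locality of the response has been derived from a spectral gap that persists along the perturbation \cite{BMNS,DRS,BDFW} or, for thermal states, from decay of correlations \cite{KGKRE,CMTW}. The latter is available at high temperature and in one dimension; see also \cite{HLW} for weakly interacting spins at low temperature.

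These hypotheses cannot simply be dropped. Interacting electrons may order, and where two electronic phases coexist, a distant perturbation can change the force on every atom (see Remark~\ref{rem:example}). Moreover, for a correlated metal or magnet at low temperature there is at present no general way to verify any of them. One would like to know whether \eqref{eq:intro} is justified for such materials.

We prove that it is, in mean square, for configurations drawn from the Gibbs distribution of the nuclei. The only condition is that the nuclear temperature lies below the Fermi-temperature, by however little. To the best of our knowledge, this is the first locality theorem for interacting electrons in dimension $d\geq2$ that holds at low temperature and strong coupling with no hypothesis on the electronic state.

\subsection{Summary of Results}

\subsubsection*{General Locality Estimates}
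In \S\ref{sec:general} we consider two-centre tight binding Hamiltonians on Fock space, which include multi-orbital Hubbard models. We fix the atoms in a region of diameter $r$ and allow arbitrary changes of the atoms and of the electronic Hamiltonian outside it. Theorem~\ref{thm:main} shows that the largest possible mean square change of the forces in the region is typically at most a constant multiple of
\begin{equation}\label{eq:eta}
    \eta\coloneqq\frac{\bn}{\bn-\beta}\,\Big(\frac{\beta^{d+1}}{r}\Big)^{1/2},
\end{equation}
where $\beta<\bn$ are the inverse temperatures of the electrons and of the nuclei. In this estimate, atoms that nearly touch another atom carry a reduced weight. In the grand-canonical ensemble the weight can be removed, at the price of a smaller exponent.

\subsubsection*{Interatomic Potentials}
In \S\ref{sec:IP} we construct site energies as in \eqref{eq:intro} from the free energies of isolated clusters. They do not depend on the size of the system, its density or the nuclear temperature. Theorem~\ref{thm:IP} bounds their energy and force errors.

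\subsubsection*{Method}
Let $Z(y)$ be the electronic partition function and $n=\bn/\beta$. The nuclei have density proportional to $Z^n$. If boundary terms are ignored, integration by parts shows that
\begin{equation}\label{eq:sumrule-intro}
    \frac{\Delta Z}{Z}+(n-1)\Big|\frac{\nabla Z}{Z}\Big|^2
\end{equation}
has mean zero. This is the configurational temperature identity, cf.~\cite{Ru}. By Hastings' quantum belief propagation formula \cite{Ha}, the first term is the expectation of a sum of quasi-local operators, so it extends to a \emph{linear} function of the electronic state. The second term is a \emph{strictly convex} function of the forces when $n>1$.

Our main step, Proposition~\ref{prop:key}, shows that for typical $y$ the quantity \eqref{eq:sumrule-intro} is small simultaneously for all electronic states of nearly minimal free energy. These states form a convex set, so they must all exert nearly the same forces. The proof uses two auxiliary self-consistent models, one attractive and one repulsive. For the repulsive one, the analogue of the stability condition of \cite{Th} holds automatically.

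Several ideas here have antecedents. The ratio $n$ is the replica number of partially annealed spin glasses \cite{DFM}, and the distinction between $n<1$ and $n>1$ is familiar for mean-field spin glasses \cite{Ta}. Integration by parts in the disorder is also the source of the Ghirlanda--Guerra identities \cite{GG}. The two halves of Proposition~\ref{prop:key} are relatives of Wang's Harnack inequality \cite{Wa} and of the Hamilton--Jacobi method of \cite{BGL}. Insensitivity to boundary conditions caused by independent disorder is known for $d\leq2$ \cite{AW}, and is false in general for $d\geq3$ \cite{BK}.

\subsection{Notation}
We write $\|\cdot\|$ for the operator norm and $A\circ B\coloneqq\frac12(AB+BA)$. A state is a density matrix $\varrho$, and $\varrho(A)\coloneqq\Tr\varrho A$. The relative entropy is $S(\varrho|\varrho')\coloneqq\Tr\varrho(\log\varrho-\log\varrho')$. The volume of $D\subset\R^d$ is $|D|$. The symbol $C$ denotes a constant, possibly different at each occurrence, that depends only on the parameters $d,\Nb,\mm,h_0,\gamma_0$ and the function $\theta$ introduced below. In particular, $C$ is independent of both temperatures and of the size of the system.

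\section{Results: General Locality Estimates}\label{sec:general}

\subsection{Tight Binding Model}
We fix $\mm>0$ and impose a non-interpenetration condition:
\begin{assumption}{L}
A \emph{configuration} is a finite family $y=(y_\ell)$ of points in $\R^d$ such that $r_{\ell k}\coloneqq|y_\ell-y_k|\geq\mm$ for $\ell\neq k$.
\end{assumption}
Each atom carries $\Nb$ spin-orbitals, with fermionic annihilation operators $c_{\ell\sigma}$, $1\leq\sigma\leq\Nb$. We say that an operator on Fock space \emph{acts on} a set of atoms if it is an even polynomial in their creation and annihilation operators.
\begin{assumption}{TB}
The Hamiltonian is
\[
    \Ham(y)=\sum_\ell h_\ell(y_\ell)+\sum_{\ell\neq k}h_{\ell k}(y_\ell-y_k),
\]
where $h_\ell(x)$ and $h_{\ell k}(\xi)$ are self-adjoint and act on $\{\ell\}$ and $\{\ell,k\}$, respectively. Their coefficients are $C^4$ functions on $\R^d$ that do not depend on the labels. There are $h_0,\gamma_0>0$ such that
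\[
    \|\partial^\alpha h_\ell(x)\|\leq h_0,\qquad\|\partial^\alpha h_{\ell k}(\xi)\|\leq h_0e^{-\gamma_0|\xi|}\qquad\text{for }0\leq|\alpha|\leq4 .
\]
\end{assumption}
This covers hopping terms, a chemical potential, Hubbard and Hund interactions, screened density--density and exchange interactions, and a repulsive pair potential. None of them has to be small. For example, the self-consistent model of \cite{Th}, with on-site potential $U'(\rho(\ell))$, is the Hartree approximation to the model with interaction $\sum_\ell U(\sum_\sigma c^\dagger_{\ell\sigma}c_{\ell\sigma})$.

At inverse Fermi-temperature $\beta$, the partition function, electronic state, potential energy surface and forces are
\[
    Z(y)\coloneqq\Tr e^{-\beta\Ham(y)},\quad\varrho_y\coloneqq\frac{e^{-\beta\Ham(y)}}{Z(y)},\quad E\coloneqq-\frac1\beta\log Z,\quad F_\ell\coloneqq-\nabla_\ell E=-\varrho_y(\nabla_\ell\Ham).
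\]

\subsection{Thermal Configurations}
Let $\Omega\subset\R^d$ be bounded, open and convex, and let $\mathcal Y_N\subset\Omega^N$ be the set of configurations of $N$ atoms in $\Omega$. If $\mathcal Y_N$ has positive measure, the \emph{canonical ensemble} is the probability measure on $\mathcal Y_N$ proportional to $e^{-\bn E(y)}\dd y$. The \emph{grand-canonical ensemble} with activity $z>0$ is the probability measure on $\bigcup_N\mathcal Y_N$ proportional to $\frac{z^N}{N!}e^{-\bn E(y)}\dd y$. We write $\PP$ and $\EE$ for either ensemble, and we assume:
\begin{assumption}{T}
$1\leq\beta<\bn<\infty$.
\end{assumption}
The condition $\beta\geq1$ is a choice of energy unit. The condition $\beta<\bn$ is the usual situation in simulations with Fermi smearing. Nothing is assumed about the phase of the nuclei, which may be solid or fluid.

\subsection{Locality}
Let $D\subset\Omega$ be open and convex. An \emph{environment} for $(y,D)$ is a pair $(y',W)$ consisting of
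\begin{itemize}
    \item a configuration $y'$, of any size, that has the same atoms in $D$ as $y$, and
    \item a self-adjoint operator $W$, of any norm and range, acting on the atoms of $y'$ outside $D$.
\end{itemize}
For an atom $\ell$ in $D$, let $F_\ell(y',W)$ be the expectation of $-\nabla_\ell\Ham(y')$ in the state proportional to $e^{-\beta(\Ham(y')+W)}$.

Fix a smooth non-decreasing function $\theta$ on $\R$ with $\theta(\mm)=0<\theta'(\mm)$ and $\theta=1$ on $[2\mm,\infty)$. The weight
\[
    \chi_\ell(y)\coloneqq\prod_{k\neq\ell}\theta(r_{\ell k})\in[0,1]
\]
equals one unless atom $\ell$ has a neighbour closer than $2\mm$. We measure the failure of locality by
\[
    \mathcal R_D(y)\coloneqq\sup_{(y',W)}\ \sum_{\ell\colon y_\ell\in D}\chi_\ell(y)\,\big|F_\ell(y)-F_\ell(y',W)\big|^2 ,
\]
and we write $\overline{\mathcal R}_D(y)$ for the same supremum without the weights. Note that the environment may be chosen with full knowledge of $y$. Probabilities and expectations of these suprema may be read as outer ones, since the proof bounds them by measurable functions.

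\begin{theorem}[General Locality Estimates]\label{thm:main}
Suppose \textup{\textbf{(L)}}, \textup{\textbf{(TB)}} and \textup{\textbf{(T)}} hold. Let $r\geq1$, let $D\subset\Omega$ be open and convex with diameter at most $r$, and let $\eta$ be given by \eqref{eq:eta}.
\begin{itemize}
\item[(i)] In either ensemble,
\[
    \EE\,\mathcal R_D\leq C\eta\,r^d\qquad\text{and}\qquad\PP\big(\mathcal R_D>C(1+s)\,\eta\,r^d\big)\leq2e^{-s\bn r^{d-1}}\quad\text{for all }s\geq0.
\]
\item[(ii)] In the grand-canonical ensemble, for every $0<\vartheta<\frac12$,
\[
    \EE\,\overline{\mathcal R}_D\leq C'\eta^{\vartheta}r^d,
\]
where $C'$ depends only on $\vartheta,z,\bn$ and the parameters on which $C$ depends.
\end{itemize}
\end{theorem}

The proof is given in \S\ref{sec:proofs}. The theorem concerns forces only. Other electronic observables, such as a magnetisation, may remain sensitive to the environment.

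\begin{remark}[The role of the Gibbs distribution]\label{rem:example}
The estimate fails for some configurations, and it even fails for independently perturbed lattices. Take $\Nb=1$, $\mm=\frac14$, $\mathsf s_\ell=2c_\ell^\dagger c_\ell-1$ and
\[
    h_\ell(x)=\sin(2\pi x_1)\,\mathsf s_\ell,\qquad h_{\ell k}(\xi)=-J(|\xi|)\,\mathsf s_\ell\mathsf s_k,
\]
where $J$ is smooth, $J=\frac12$ on $[0,1.1]$ and $J=0$ on $[1.3,\infty)$. Let $y_\ell=\ell+u_\ell$, with $\ell\in\mathbb Z^d$ and $|u_\ell|\leq\frac1{20}$. Then $\Ham$ is the Ising model in the field $-\sin(2\pi u_{\ell,1})$, and $F_\ell=-2\pi\cos(2\pi u_{\ell,1})\varrho_y(\mathsf s_\ell)e_1$. Strong fields $W$ impose plus or minus boundary conditions on a cube $D$ of diameter $r$.

For $u=0$, $d\geq2$ and large $\beta$, the Peierls argument gives $\mathcal R_D\geq cr^d$ for all large $r$, with $c>0$. For $d\geq3$ and $u_\ell$ independent and uniform in a small ball, the same lower bound holds in expectation, by the long-range order of the random field Ising model \cite{BK}. Thermal nuclei behave differently because they respond to the forces, and thereby record the electronic phase in their positions.
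\end{remark}

\begin{remark}[Equal temperatures]\label{rem:equal}
The theorem does not cover $\beta=\bn$, but an arbitrarily small smearing suffices. The electronic entropy lies between $0$ and $N\Nb\log2$. Hence, for fixed $\bn>1$ and large $r$, lowering $\beta$ from $\bn$ to $(1-r^{-1/4})\bn$ changes $E$ by $O(r^{-1/4})$ per atom. For the new energy surface and its Gibbs distribution, $\eta=O(r^{-1/4})$.
\end{remark}

\section{Results: Interatomic Potentials}\label{sec:IP}

\subsection{Site Energies}
We divide the system into clusters, in the spirit of \cite{Ya}, and average over the position and orientation of the division, as in \cite{GS}. Let $Q$ be the open cube of diameter $r$ centred at the origin. For $x\in\R^d$ and $O\in\mathrm O(d)$, put $Q_{x,O}\coloneqq x+OQ$. We write $y\cap Q_{x,O}$ for the configuration formed by the atoms in this cube, and set $E(\emptyset)=0$. With $\mathrm dO$ the normalised Haar measure, define
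\begin{equation}\label{eq:site}
    E^r_\ell(y)\coloneqq\frac1{|Q|}\iint_{\{y_\ell\in Q_{x,O}\}}\frac{E(y\cap Q_{x,O})}{\#(y\cap Q_{x,O})}\dd x\dd O,\qquad E^r\coloneqq\sum_\ell E^r_\ell .
\end{equation}
The site energy $E^r_\ell$ depends only on the atoms within distance $r$ of $y_\ell$, and is symmetric in the atoms other than $\ell$. It is invariant under isometries whenever $E$ is. It does not depend on $\Omega$, $z$ or $\bn$.

\subsection{Approximation of Energies and Forces}

\begin{theorem}[Interatomic Potentials]\label{thm:IP}
Suppose \textup{\textbf{(L)}}, \textup{\textbf{(TB)}} and \textup{\textbf{(T)}} hold. Let $r\geq1$ and let $\Omega$ be a cube of side at least $r$.
\begin{itemize}
\item[(i)] Every configuration of $N$ atoms satisfies $|E(y)-E^r(y)|\leq CN/r$.
\item[(ii)] $E^r$ is locally Lipschitz in the interior of $\mathcal Y_N$ and, in either ensemble,
\[
    \frac1{|\Omega|}\,\EE\sum_\ell\chi_\ell\,\big|\nabla_\ell E-\nabla_\ell E^r\big|^2\leq C\eta .
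\]
\item[(iii)] In the grand-canonical ensemble, for every $0<\vartheta<\frac12$ and with $C'$ of the same kind as in Theorem~\ref{thm:main},
\[
    \frac1{|\Omega|}\,\EE\sum_\ell\big|\nabla_\ell E-\nabla_\ell E^r\big|^2\leq C'\eta^\vartheta .
\]
\end{itemize}
\end{theorem}

Part (i) is an elementary surface-to-volume estimate. It does not by itself control forces, which is the content of (ii) and (iii). The proof is given in \S\ref{sec:proofs-IP}.

\section{Conclusions}

For thermal configurations satisfying \textbf{(T)}, the mean square force error of a finite-range IP can be made arbitrarily small, uniformly in the system size, for every model satisfying \textbf{(TB)}. This includes metals, magnets and systems at an electronic phase transition. Compared with \cite{Th}, both the mean-field approximation and the stability condition have been removed. In exchange, the estimate is averaged and its rate is algebraic. Remark~\ref{rem:example} shows that a restriction to typical configurations is necessary. We do not claim that the powers of $r$ and $\beta$ in \eqref{eq:eta} are optimal.

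Three cases are left open. The first is $\bn\leq\beta$, where \eqref{eq:sumrule-intro} is no longer strictly convex in the forces. When $\bn=\beta$ and the terms of $\Ham$ commute, the force is a Bayesian estimate of an electronic observable from the nuclear positions. For such estimation problems on lattices, locality has been proved in the presence of a little side information \cite{EM}. We expect that a bound uniform over all models fails in this case, but we have no counterexample. The second case is that of non-convex mean-field functionals without a stability condition, for which $\Delta Z/Z$ is not linear in the state. The third is the unscreened Coulomb interaction, which \textbf{(TB)} excludes, as does \cite{Th}.

\section{Proofs: General Locality Estimates}\label{sec:proofs}

The grand-canonical ensemble is a mixture of canonical ones, and our constants do not depend on $N$. For Theorem~\ref{thm:main}(i) we may therefore fix $N$ and write $\mathcal Y=\mathcal Y_N$. The letters $a,b$ denote coordinates $(\ell,i)$ with $1\leq i\leq d$, and $\partial_a\coloneqq\partial/\partial y_{\ell,i}$. We set
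\begin{gather*}
    n\coloneqq\bn/\beta,\qquad\kappa\coloneqq n-1>0,\\
    G_0\coloneqq-\beta\Ham(y),\qquad\Phi_a\coloneqq\partial_aG_0,\qquad\tau_s(A)\coloneqq e^{isG_0}Ae^{-isG_0}.
\end{gather*}
Thus $\PP$ has density proportional to $Z^n$, and $\varrho_y(\Phi_a)=\beta F_a$. By \textbf{(L)} and \textbf{(TB)} there is a constant $C_1$, of the same kind as $C$, with $\|\Phi_a\|\leq C_1\beta$ for all configurations. In particular, all force components in all environments are bounded by $C_1$.

\subsection{Preliminaries}
By \textbf{(L)}, a ball of radius $R$ contains at most $C(1+R)^d$ atoms. Since $D$ is convex, at most $CRr^{d-1}$ of its atoms lie within distance $R\geq1$ of $\partial D$. Hence every configuration satisfies
\begin{equation}\label{eq:cut}
    \sum_{y_\ell\in D}\ \sum_{y_k\notin D}e^{-\gamma_0r_{\ell k}}\leq C\sum_{y_\ell\in D}e^{-\frac12\gamma_0\dist(y_\ell,\partial D)}\leq Cr^{d-1}.
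\end{equation}

We use the following standard facts about self-adjoint matrices. The function $A\mapsto\log\Tr e^A$ is convex, and it is $1$-Lipschitz in the operator norm. If $A$ and $B$ act on complementary sets of atoms, then $\Tr e^{A+B}$ is the product of the traces of $e^A$ and $e^B$ over the respective Fock spaces. Finally, the Gibbs variational principle states that
\begin{equation}\label{eq:gibbs}
    \log\Tr e^{G_0+A}-\log Z=\max_\varrho\big\{\varrho(A)-S(\varrho|\varrho_y)\big\}.
\end{equation}
The Lipschitz bound and the factorisation imply that
\begin{equation}\label{eq:remove}
    |E(y)-E(y\setminus\{y_\ell\})|\leq C .
\end{equation}

Let $w(s)\coloneqq\frac4\pi\sum_{j=1,3,5,\dots}j^{-1}e^{-j\pi|s|}$. This is an even probability density with finite moments of all orders, and
\[
    \int_\R w(s)e^{isx}\dd s=\sum_{j=1,3,5,\dots}\frac8{j^2\pi^2+x^2}=\frac{\tanh(x/2)}{x/2}.
\]
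For self-adjoint $G$, define $\Psi_G(A)\coloneqq\int w(s)e^{isG}Ae^{-isG}\dd s$. Then $\|\Psi_G(A)\|\leq\|A\|$, and Duhamel's formula gives
\begin{equation}\label{eq:Psi-pert}
    \|\Psi_{G_0+V}(A)-\Psi_{G_0}(A)\|\leq\int w(s)\,|s|\sup_{|s'|\leq|s|}\|[V,\tau_{s'}(A)]\|\dd s .
\end{equation}

\begin{lemma}[Quantum Belief Propagation \cite{Ha}]\label{lem:QBP}
Let $G$ be a self-adjoint matrix that is a $C^2$ function of a real parameter, and let $\langle\cdot\rangle$ be the state proportional to $e^G$. Then
\[
    \frac{(\Tr e^G)'}{\Tr e^G}=\langle G'\rangle,\qquad\frac{(\Tr e^G)''}{\Tr e^G}=\big\langle G''+G'\circ\Psi_G(G')\big\rangle .
\]
\end{lemma}
\begin{proof}
The first identity follows from cyclicity of the trace. In an eigenbasis of $G$, with eigenvalues $x_i$, we have
\[
    (\Tr e^G)''=\Tr e^GG''+\sum_{i,j}|G'_{ij}|^2\,\frac{e^{x_i}-e^{x_j}}{x_i-x_j}.
\]
The divided difference equals $\frac12(e^{x_i}+e^{x_j})\int w(s)e^{is(x_i-x_j)}\dd s$, which gives the second identity.
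\end{proof}

Our only dynamical input is the Lieb--Robinson bound for lattice fermions \cite{HK,NSY}, which holds for every Hamiltonian with exponentially decaying terms. In our setting it reads as follows. If $A$ and $B$ act on sets $I$ and $I'$ of at most two atoms each, then
\begin{equation}\label{eq:LR}
    \big\|[e^{is\Ham}Ae^{-is\Ham},B]\big\|\leq C\|A\|\|B\|\,e^{C|s|-\frac12\gamma_0\dist(I,I')}.
\end{equation}

\begin{lemma}[Commutator Estimate]\label{lem:LR}
If $A_a\in\{\Phi_a,\partial_a\Phi_a\}$ and $B_b\in\{\Phi_b,\partial_b\Phi_b\}$ for each $b$, then
\[
    \sum_b\|[\tau_s(A_a),B_b]\|\leq C\beta^{d+2}(1+|s|)^d .
\]
\end{lemma}
\begin{proof}
Let $a$ and $b$ belong to the atoms $\ell$ and $k$. The operator $A_a$ is a sum over $\ell'$ of terms acting on $\{\ell,\ell'\}$ with norm at most $C\beta e^{-\gamma_0r_{\ell\ell'}}$, and likewise for $B_b$. Also $\dist(\{\ell,\ell'\},\{k,k'\})\geq r_{\ell k}-r_{\ell\ell'}-r_{kk'}$. So \eqref{eq:LR} and the trivial bound give
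\[
    \|[\tau_s(A_a),B_b]\|\leq C\beta^2\min\big\{1,e^{C\beta|s|-\frac12\gamma_0r_{\ell k}}\big\}.
\]
The sum over $k$ is at most $C\beta^2(1+\beta|s|)^d$, and $\beta\geq1$.
\end{proof}

\subsection{A Sum Rule for the Forces}
Choose $\zeta\in C_c^\infty(D)$ with $0\leq\zeta\leq1$, with derivatives up to order three bounded by $C$, and with $\zeta=1$ at all points of $D$ at distance at least $1$ from $\partial D$. For $a=(\ell,i)$, put $\omega_a(y)\coloneqq\zeta(y_\ell)\chi_\ell(y)$. We define
\[
    |v|_\omega^2\coloneqq\sum_a\omega_av_a^2\quad(v\in\R^{dN}),\qquad\mathcal L\psi\coloneqq\sum_a\partial_a(\omega_a\partial_a\psi).
\]
Almost every line in the direction $a$ meets $\mathcal Y$ in finitely many intervals, and $\omega_a$ vanishes at their end points. Therefore
\begin{equation}\label{eq:ibp}
    \int_{\mathcal Y}\mathcal L\psi\dd y=0
\end{equation}
whenever $\psi$ is $C^2$ with bounded derivatives in the interior of $\mathcal Y$.

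With $\Psi_b\coloneqq\Psi_{G_0}(\Phi_b)$, we introduce a self-adjoint operator and a function of the state, both depending on $y$:
\begin{equation}\label{eq:Q}
    \mathcal D\coloneqq\sum_b\Big\{\omega_b\big(\partial_b\Phi_b+\Phi_b\circ\Psi_b\big)+(\partial_b\omega_b)\Phi_b\Big\},\qquad\mathcal Q(\varrho)\coloneqq\varrho(\mathcal D)+\kappa\,|\varrho(\Phi)|^2_\omega .
\end{equation}
By Lemma~\ref{lem:QBP}, $\mathcal L(Z^n)=nZ^n\mathcal Q(\varrho_y)$, and so $\EE\,\mathcal Q(\varrho_y)=0$. This is the precise form of \eqref{eq:sumrule-intro}. We strengthen it as follows.

\begin{proposition}[Uniform Sum Rule]\label{prop:key}
For $t\in\R$, let
\[
    X_t(y)\coloneqq\max_\varrho\big\{t\,\mathcal Q(\varrho)-S(\varrho|\varrho_y)\big\}.
\]
If $|t|\leq t_0\coloneqq(n\beta^{d+2})^{-1}$, then
\[
    \EE\,e^{nX_t}\leq e^{nKt^2/2},\qquad\text{where }K\coloneqq Cn^2\beta^{d+4}r^d .
\]
\end{proposition}

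The maximisation defining $X_t$ is a self-consistent problem, attractive for $t>0$ and repulsive for $t<0$. We linearise its quadratic term by means of an auxiliary field $v$ in the cube $\mathcal V\coloneqq[-C_1\beta,C_1\beta]^{dN}$. Let
\[
    V_v\coloneqq\mathcal D+\kappa\sum_b\omega_b\big(2v_b\Phi_b-v_b^2\big),
\]
so that every state satisfies
\begin{equation}\label{eq:square}
    \varrho(V_v)=\mathcal Q(\varrho)-\kappa\,|v-\varrho(\Phi)|_\omega^2 .
\end{equation}
In the next two lemmas, $v$ is held fixed when differentiating.

\begin{lemma}[Locality of the Perturbation]\label{lem:V}
For $v\in\mathcal V$, every coordinate $a$ and $j=1,2$,
\[
    \|\partial_a^jV_v\|\leq Cn\beta^{d+2+j}\qquad\text{and}\qquad\|[V_v,\tau_s(\Phi_a)]\|\leq Cn\beta^{d+3}(1+|s|)^d .
\]
\end{lemma}
\begin{proof}
The operators $\Phi_b$, $\partial_b\Phi_b$ and $\Psi_b$ have norm at most $C\beta$, and $\omega_b$ and $\partial_b\omega_b$ are bounded by $C$. Moreover, \textbf{(L)} and \textbf{(TB)} give, for $j=1,2$,
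\begin{equation}\label{eq:easy}
    \sum_b\big(\|\partial_a^j\Phi_b\|+\|\partial_a^j\partial_b\Phi_b\|\big)\leq C\beta,\qquad\sum_b\big(|\partial_a^j\omega_b|+|\partial_a^j\partial_b\omega_b|\big)\leq C .
\end{equation}
To differentiate $\Psi_b$, we use
\begin{equation}\label{eq:duhamel}
    \partial_a\tau_s(A)=\tau_s(\partial_aA)+i\int_0^s\tau_{s'}\big([\Phi_a,\tau_{s-s'}(A)]\big)\dd s' .
\end{equation}
Together with Lemma~\ref{lem:LR} and \eqref{eq:easy}, this yields
\begin{equation}\label{eq:first}
    \sum_b\|\partial_a\tau_s(\Phi_b)\|\leq C\beta^{d+2}(1+|s|)^{d+1}.
\end{equation}

Formula \eqref{eq:duhamel} also gives the crude bound $\|\partial_a\tau_s(A)\|\leq\|\partial_aA\|+C\beta|s|\|A\|$. We differentiate \eqref{eq:duhamel} with $A=\Phi_b$ once more, and apply the crude bound to each of the two terms. Summed over $b$, the first term contributes at most $C\beta^2(1+|s|)$. For the second, put $A_b\coloneqq[\Phi_a,\tau_{s-s'}(\Phi_b)]$. By Lemma~\ref{lem:LR} and \eqref{eq:first},
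\[
    \sum_b\|A_b\|\leq C\beta^{d+2}(1+|s|)^d,\qquad\sum_b\|\partial_aA_b\|\leq C\beta^{d+3}(1+|s|)^{d+1}.
\]
Hence $\sum_b\|\partial_a^2\tau_s(\Phi_b)\|\leq C\beta^{d+3}(1+|s|)^{d+2}$. Integrating against $w$, we obtain
\begin{equation}\label{eq:dPsi}
    \sum_b\|\partial_a^j\Psi_b\|\leq C\beta^{d+1+j},\qquad j=1,2 .
\end{equation}

Now expand $\partial_a^jV_v$ by the product rule. Every term contains a differentiated factor, which is summable in $b$ by \eqref{eq:easy} or \eqref{eq:dPsi}. This bounds $\|\partial_a^j\mathcal D\|$ by $C\beta^{d+2+j}$, and the remaining terms by $C\kappa\beta^2$. The first claim follows.

For the second claim, Lemma~\ref{lem:LR} gives
\[
    \sum_b\|[\Psi_b,\tau_s(\Phi_a)]\|\leq C\beta^{d+2}\int w(s')(1+|s-s'|)^d\dd s'\leq C\beta^{d+2}(1+|s|)^d .
\]
The same bound holds with $\Phi_b$ or $\partial_b\Phi_b$ in place of $\Psi_b$. When $[V_v,\tau_s(\Phi_a)]$ is expanded, each of these commutators is multiplied by a factor of norm at most $Cn\beta$.
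\end{proof}

Let $\varrho_{v,t}$ be the state proportional to $e^{G_0+tV_v}$, and define
\[
    \phi_v(y,t)\coloneqq\big(\Tr e^{G_0+tV_v}\big)^n,\qquad g(v;y,t)\coloneqq\varrho_{v,t}(\Phi)\in\mathcal V .
\]
These are $C^2$ functions on a neighbourhood of the compact set $\mathcal V\times\overline{\mathcal Y}\times[-t_0,t_0]$, and $\phi_v(\cdot,0)=Z^n$.

\begin{lemma}[Approximate Heat Equation]\label{lem:heat}
For $v\in\mathcal V$, $y\in\mathcal Y$ and $|t|\leq t_0$,
\[
    \Big|\partial_t\phi_v-\mathcal L\phi_v+n\kappa\,|v-g(v;y,t)|_\omega^2\,\phi_v\Big|\leq nK|t|\,\phi_v .
\]
\end{lemma}
\begin{proof}
Write $G=G_0+tV_v$ and $\langle\cdot\rangle=\varrho_{v,t}(\cdot)$. By Lemma~\ref{lem:QBP} and \eqref{eq:square},
\begin{align*}
    \frac{\partial_t\phi_v}{n\phi_v}&=\mathcal Q(\varrho_{v,t})-\kappa|v-g|_\omega^2,\\
    \frac{\mathcal L\phi_v}{n\phi_v}&=\sum_a\Big\{\omega_a\big\langle\partial_a^2G+\partial_aG\circ\Psi_G(\partial_aG)\big\rangle+(\partial_a\omega_a)\langle\partial_aG\rangle+\kappa\,\omega_a\langle\partial_aG\rangle^2\Big\}.
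\end{align*}
If $G$ is replaced by $G_0$ inside the brackets, while the state is kept, then the second expression becomes $\mathcal Q(\varrho_{v,t})$. To estimate the error, put $\varepsilon\coloneqq|t|/t_0\leq1$. By Lemma~\ref{lem:V} and \eqref{eq:Psi-pert},
\[
    \|\partial_aG-\Phi_a\|\leq C\varepsilon\beta,\qquad\|\Psi_G(\partial_aG)-\Psi_a\|\leq C\varepsilon\beta,\qquad\|\partial_a^2G-\partial_a\Phi_a\|\leq C\varepsilon\beta^2 .
\]
The replacement therefore changes each summand by at most $Cn\varepsilon\beta^2=Cn^2\beta^{d+4}|t|$. Only atoms in $D$ contribute, and there are at most $Cr^d$ of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By \eqref{eq:gibbs} and \eqref{eq:square}, for all $v\in\mathcal V$ and all states $\varrho$,
\begin{equation}\label{eq:lower}
    \frac1n\log\frac{\phi_v(y,t)}{Z(y)^n}\geq t\,\mathcal Q(\varrho)-S(\varrho|\varrho_y)-t\kappa\,|v-\varrho(\Phi)|_\omega^2 .
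\end{equation}

\textit{(i) The attractive case $t\geq0$.} Taking $v=\varrho(\Phi)$ in \eqref{eq:lower} shows that $Z^ne^{nX_t}\leq\sup_{v\in\mathcal V}\phi_v$. By Lemma~\ref{lem:heat}, every $\phi_v$ satisfies
\begin{equation}\label{eq:sub}
    \partial_t\phi\leq\mathcal L\phi+nKt\,\phi .
\end{equation}
Let $\mathcal V'\subset\mathcal V$ be finite and let $p\geq1$. On positive vectors, the $\ell^p$ norm is smooth, convex, increasing in each variable and homogeneous of degree one. By the chain rule and $\omega_a\geq0$, the function $\psi\coloneqq(\sum_{v\in\mathcal V'}\phi_v^p)^{1/p}$ therefore also satisfies \eqref{eq:sub}. Integrating over $\mathcal Y$ and using \eqref{eq:ibp} and Gr\"onwall's inequality, we find
\[
    \int_{\mathcal Y}\max_{v\in\mathcal V'}\phi_v(y,t)\dd y\leq\int_{\mathcal Y}\psi(y,t)\dd y\leq e^{nKt^2/2}\,(\#\mathcal V')^{1/p}\int_{\mathcal Y}Z^n\dd y .
\]
Let $p\to\infty$, and then let $\mathcal V'$ increase to a countable dense subset of $\mathcal V$. The claim follows by monotone convergence.

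\textit{(ii) The repulsive case $t\leq0$.} The last term of \eqref{eq:lower} is now non-negative. Hence $Z^ne^{nX_t}\leq\psi$, where $\psi\coloneqq\min_{v\in\mathcal V}\phi_v$.

We first show that $\psi$ is $C^2$. Consider the self-consistency equation
\begin{equation}\label{eq:SC}
    v=g(v;y,t).
\end{equation}
It has a solution in $\mathcal V$ by Brouwer's theorem. We have $g(v)=\nabla f(2t\kappa\,\omega v)$, where $f(\lambda)\coloneqq\log\Tr e^{G_0+t\mathcal D+\lambda\cdot\Phi}$ is convex and $\omega$ denotes the diagonal matrix with entries $\omega_a$. If $v$ and $v'$ both solve \eqref{eq:SC}, monotonicity of $\nabla f$ gives $t|v-v'|_\omega^2\geq0$. Thus $t\omega v=t\omega v'$, and then $v=v'$ by \eqref{eq:SC}.

The Jacobian of $v-g(v)$ is $I+2|t|\kappa\,(\nabla^2f)\,\omega$. It is invertible, because a product of two positive semi-definite matrices has non-negative eigenvalues. By the implicit function theorem and compactness, the unique solution $v(y,t)$ is $C^2$ with bounded derivatives. The size of these derivatives plays no role. The function $v\mapsto\frac1n\log\phi_v$ is convex, with gradient $2t\kappa\,\omega(g(v)-v)$, so $v(y,t)$ minimises it. Hence $\psi=\phi_{v(y,t)}$ is $C^2$ with bounded derivatives.

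Now fix an interior point $(y,t)$ and freeze $v=v(y,t)$. Then $\phi_v-\psi$ is non-negative and vanishes at $(y,t)$. At this point the first derivatives of $\phi_v$ and $\psi$ agree, and $\mathcal L\phi_v\geq\mathcal L\psi$. By Lemma~\ref{lem:heat} and \eqref{eq:SC},
\[
    \partial_t\psi=\partial_t\phi_v\geq\mathcal L\phi_v-nK|t|\,\phi_v\geq\mathcal L\psi-nK|t|\,\psi .
\]
By \eqref{eq:ibp}, this gives $\frac{\mathrm d}{\mathrm dt}\log\int_{\mathcal Y}\psi\geq-nK|t|$. Integrating from $t$ to $0$, we conclude that
\[
    \int_{\mathcal Y}Z^ne^{nX_t}\dd y\leq\int_{\mathcal Y}\psi(y,t)\dd y\leq e^{nKt^2/2}\int_{\mathcal Y}Z^n\dd y.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: General Locality Estimates}
Let $0<t\leq t_0$ and $Y\coloneqq X_t+X_{-t}$. The first two steps hold for every $y\in\mathcal Y$.

\textit{Step 1: States of nearly minimal free energy exert nearly the same forces.} Let $\varrho$ be a state and $\bar\varrho\coloneqq\frac12(\varrho+\varrho_y)$. By the definition of $X_{\pm t}$ and convexity of the relative entropy,
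\[
    t\mathcal Q(\varrho)\leq X_t+S(\varrho|\varrho_y),\qquad t\mathcal Q(\varrho_y)\leq X_t,\qquad-t\mathcal Q(\bar\varrho)\leq X_{-t}+\tfrac12S(\varrho|\varrho_y).
\]
By \eqref{eq:Q} and the parallelogram identity,
\[
    \tfrac12\mathcal Q(\varrho)+\tfrac12\mathcal Q(\varrho_y)-\mathcal Q(\bar\varrho)=\tfrac\kappa4\,|\varrho(\Phi)-\varrho_y(\Phi)|^2_\omega .
\]
Consequently,
\begin{equation}\label{eq:transport}
    \tfrac{\kappa t}4\,|\varrho(\Phi)-\varrho_y(\Phi)|_\omega^2\leq S(\varrho|\varrho_y)+Y\qquad\text{for all states }\varrho .
\end{equation}

\textit{Step 2: Changing the environment.} In this step, vectors are indexed by the coordinates of the atoms in $D$. Given an environment $(y',W)$, put $G'\coloneqq-\beta(\Ham(y')+W)$, $\Phi_a'\coloneqq-\beta\partial_a\Ham(y')$ and
\[
    \Gamma'(\lambda)\coloneqq\log\Tr e^{G'+\lambda\cdot\Phi'}-\log\Tr e^{G'}.
\]
Let $\Gamma$ be the corresponding function for the environment $(y,0)$.

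Suppose that $|\lambda_a|\leq C_1$ for all $a$. Delete from $G'$ and $\Phi'$ all terms that join an atom in $D$ to an atom outside $D$. By \eqref{eq:cut}, this changes both exponents by at most $C\beta r^{d-1}$ in norm. The traces then factorise. The outer factors, which contain $W$, cancel, and what remains is the same for all environments. Therefore $|\Gamma'(\lambda)-\Gamma(\lambda)|\leq C\beta r^{d-1}$.

By convexity, $\Gamma'(\lambda)\geq\beta\lambda\cdot F(y',W)$. By \eqref{eq:gibbs} and \eqref{eq:transport},
\[
    \Gamma(\lambda)\leq\beta\lambda\cdot F(y)+Y+\sup_x\big\{\lambda\cdot x-\tfrac{\kappa t}4|x|_\omega^2\big\}.
\]
Let $\delta\coloneqq\beta\big(F(y',W)-F(y)\big)$ and choose $\lambda=\frac{\kappa t}2\omega\delta$. This is admissible, since $|\lambda_a|\leq\kappa tC_1\beta\leq C_1$. For this choice, $\lambda\cdot\delta=\frac{\kappa t}2|\delta|_\omega^2$ and the supremum equals $\frac{\kappa t}4|\delta|_\omega^2$. Combining the three bounds gives
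\[
    \tfrac{\kappa t}4|\delta|_\omega^2\leq Y+C\beta r^{d-1}.
\]
The right-hand side does not depend on the environment. Moreover, $\omega_a=\chi_\ell$ for all but $Cr^{d-1}$ of the atoms in $D$. Since the forces are bounded, we obtain
\begin{equation}\label{eq:det}
    \mathcal R_D(y)\leq\frac{4}{\kappa t\beta^2}\big(Y(y)+C\beta r^{d-1}\big)+Cr^{d-1}.
\end{equation}

\textit{Step 3: Proof of \textup{(i)}.} If $r<\beta^{d+1}$, then $\eta\geq1$ and (i) follows from the trivial bound $\mathcal R_D\leq Cr^d$. Otherwise, we take
\[
    t\coloneqq n^{-1}\beta^{-(d+3)/2}r^{-1/2}\leq t_0,\qquad\text{so that}\qquad Kt^2=C\beta r^{d-1}\quad\text{and}\quad\frac{\beta r^{d-1}}{\kappa t\beta^2}=\eta\,r^d .
\]
By Proposition~\ref{prop:key} and Markov's inequality, for each sign,
\[
    \PP\big(X_{\pm t}>\tfrac12Kt^2+s\beta r^{d-1}\big)\leq e^{-s\bn r^{d-1}}.
\]
Inserting this into \eqref{eq:det} and using $\eta\geq1/r$ proves the tail bound. The bound on the expectation follows by integrating over $s$, because $\bn r^{d-1}\geq1$.

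\textit{Step 4: Proof of \textup{(ii)}.} Let $p\coloneqq\vartheta/(1-\vartheta)<1$. The force differences $f_\ell\coloneqq|F_\ell(y)-F_\ell(y',W)|$ are bounded, so
\[
    f_\ell^2\leq Cf_\ell^{2\vartheta}=C(\chi_\ell f_\ell^2)^\vartheta(\chi_\ell^{-p})^{1-\vartheta}.
\]
By H\"older's inequality,
\begin{equation}\label{eq:holder}
    \EE\,\overline{\mathcal R}_D\leq C\,(\EE\,\mathcal R_D)^\vartheta\Big(\EE\sum_{y_\ell\in D}\chi_\ell^{-p}\Big)^{1-\vartheta}.
\end{equation}
Removing atoms preserves \textbf{(L)} and, by \eqref{eq:remove}, changes $E$ by at most $C$ per atom removed. With $\bar z\coloneqq ze^{C\bn}$, the definition of the grand-canonical ensemble therefore gives
\[
    \EE\sum_{k_1,\dots,k_j\text{ distinct}}\varphi(y_{k_1},\dots,y_{k_j})\leq\bar z^{\,j}\int_{\R^{dj}}\varphi\qquad\text{for all }\varphi\geq0.
\]
Let $u(x)\coloneqq\theta(|x|)^{-p}-1$ for $|x|>\mm$, and $u(x)\coloneqq0$ otherwise. This function is non-negative, and it is integrable because $p<1$ and $\theta'(\mm)>0$. Almost surely, $\chi_\ell^{-p}=\prod_{k\neq\ell}(1+u(y_k-y_\ell))$. Expanding the product, we get
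\[
    \EE\sum_{y_\ell\in D}\chi_\ell^{-p}\leq\sum_{j\geq0}\frac{\bar z^{\,j+1}}{j!}\,|D|\,\|u\|_{L^1}^j\leq C'r^d .
\]
Together with \eqref{eq:holder} and (i), this proves (ii).\qed

\section{Proofs: Interatomic Potentials}\label{sec:proofs-IP}

Summing \eqref{eq:site} over $\ell$ gives
\begin{equation}\label{eq:Er}
    E^r(y)=\frac1{|Q|}\iint E(y\cap Q_{x,O})\dd x\dd O .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:IP}: Energies}
For fixed $O$, the normalised integral over $x$ in \eqref{eq:Er} is an average over all translates of a tiling of $\R^d$ by copies of $OQ$. The quantity averaged is the sum of the cluster energies of the tiles. By factorisation of the trace, this sum is the free energy of the Hamiltonian from which all terms joining different tiles have been deleted. The atoms $\ell$ and $k$ lie in different tiles for a fraction at most $Cr_{\ell k}/r$ of the translates. Hence
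\[
    |E(y)-E^r(y)|\leq\frac Cr\sum_{\ell\neq k}r_{\ell k}\,h_0e^{-\gamma_0r_{\ell k}}\leq\frac{CN}r ,
\]
which is (i).

\subsection{Proof of Theorem~\ref{thm:IP}: Forces}
Let $y$ be an interior point of $\mathcal Y_N$, and move $y_\ell$ by a small vector $\xi$. If a cube contains both the old and the new position, the integrand of \eqref{eq:Er} changes by $-\xi\cdot F_\ell(y\cap Q_{x,O})+O(|\xi|^2)$. If it contains neither, the integrand does not change. For each $O$, the cubes containing exactly one of the two positions correspond to a set of $x$ of measure at most $Cr^{d-1}|\xi|$. On this set the integrand changes by at most $C$, by \eqref{eq:remove}.

It follows that $E^r$ is locally Lipschitz and that, wherever it is differentiable,
\[
    \bigg|\nabla_\ell E^r(y)+\frac1{|Q|}\iint_{\{y_\ell\in Q_{x,O}\}}F_\ell(y\cap Q_{x,O})\dd x\dd O\bigg|\leq\frac Cr .
\]
The domain of integration has measure $|Q|$. The set $D=\Omega\cap Q_{x,O}$ is open and convex with diameter at most $r$, and $(y\cap Q_{x,O},0)$ is an environment for $(y,D)$. By Jensen's inequality,
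\[
    \sum_\ell\chi_\ell\,|\nabla_\ell E-\nabla_\ell E^r|^2\leq\frac2{|Q|}\iint\sum_{y_\ell\in Q_{x,O}}\chi_\ell\,\big|F_\ell(y)-F_\ell(y\cap Q_{x,O})\big|^2\dd x\dd O+\frac{CN}{r^2}.
\]
By Theorem~\ref{thm:main}(i), the integrand has expectation at most $C\eta r^d\leq C\eta|Q|$. It vanishes unless $Q_{x,O}$ meets $\Omega$, which confines $x$ to a set of volume at most $C|\Omega|$. Since $N\leq C|\Omega|$ and $r^{-2}\leq\eta$, this proves (ii). The same argument without the weights, using Theorem~\ref{thm:main}(ii) and $r^{-2}\leq\eta^\vartheta$, proves (iii).\qed

\end{document}
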